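\documentclass[10pt,reqno]{amsart}

\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[]{A mirror-image proof of consistency in models with a misspecified nuisance component}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Battey and Reid showed that, in symmetrically parametrized matched-pair and two-group problems, the maximum likelihood estimator of a treatment effect stays consistent when the random effects distribution is misspecified. We prove their result in a few lines. Each pair is set beside its mirror image, in which the two individuals exchange treatments. The true parameter exactly maximizes the likelihood of these two pairs, for every value of the nuisance parameter, and consistency follows on averaging. No expansion or change of variables is used, and concavity is needed in the interest parameter only. For location, scale and rotation models, a version of the argument uses no derivatives. We also give short proofs of Battey and Reid's two general criteria for consistency, the second under a proviso that is shown to be necessary.

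\medskip \emph{Some key words:} exchangeability; matched pairs; parameter orthogonality; random effects; symmetric parametrization.
\end{abstract}

\bigskip

\subsection*{Significance statement}

Differences between individuals are often described by a distribution that is chosen for convenience and is probably wrong. In some paired comparisons this error is known to do no harm, in large samples, to the estimated effect of a treatment. This paper gives an elementary explanation: the misleading influence of any one pair is cancelled by that of another, equally probable, pair.

\bigskip

\section*{Introduction}

Comparative studies are often organized in pairs or small strata, within which individuals are alike and between which they differ in ways that are hard to describe. A common practice is to give each pair its own parameter and to draw those parameters from a tractable distribution. That distribution is seldom believed, so it matters whether the estimated treatment effect depends on it.

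The limiting behaviour of maximum likelihood under a false model was worked out by Cox \cite{Cox1961}, Huber \cite{Huber1967} and White \cite{White1982}: the estimator converges to the maximizer of the expected log-likelihood. Whether the interest component of that maximizer is the true value is a separate question. Cox and Wong \cite{CoxWong2010} studied it for stratified Poisson counts, and Battey and Cox \cite{BC2020} for exponential matched pairs. McCulloch and Neuhaus \cite{MN2011} survey the wider literature.

Battey and Reid \cite{BR2024} identified the structure behind such results. Their principal theorem concerns pairs whose two members are moved from a common baseline by a transformation and by its inverse. If the score given the pair effect is antisymmetric and the fitted log-likelihood is strictly concave, then the treatment effect is estimated consistently, whatever the true distribution of the pair effects. Their proof, the only one we know, conditions on the true pair effect, changes variables in the expected score, deduces parameter orthogonality, and then applies a general criterion obtained by Taylor expansion. A further calculation with Jacobians is used to verify antisymmetry in examples.

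The proof given here works instead with a sample of size two, consisting of one pair and its mirror image. For this sample the true value is exactly the maximum likelihood estimate, whatever value is given to the nuisance parameter. The two pairs have the same distribution, so the true value also maximizes the expected log-likelihood. Unbiasedness of the score and orthogonality come out at the end as corollaries.

The ingredients have a history. The cancellation of antisymmetric scores is the idea of \cite{BR2024}; what changes is that it is applied before any expectation is taken. Exchanging the members of a pair is Fisher's randomization argument \cite{Fisher1935}, and the representation of a mixture score as a conditional mean is also his \cite{Fisher1925,Louis1982}. That an optimum inherits the symmetries of its problem is a classical principle. It was recently developed for variational inference by Margossian and Saul \cite{MS2024}, Marks et al.~\cite{Marks2026} and Berthet et al.~\cite{Berthet2026}, and our derivative-free argument is an instance of it. Those works require the fitted family to be closed under the symmetry, which the theorem of \cite{BR2024} does not.

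Section \ref{secGeneral} treats the two general criteria of \cite{BR2024} and defines the mirror image. The main result, Proposition \ref{propPairs}, is in \S\ref{secExamples}; its proof relies on no other proposition. Section \ref{secDiscussion} shows that two of the hypotheses cannot be removed. References to \cite{BR2024} are to the arXiv version, and Propositions \ref{propFirst}, \ref{propSecond}, \ref{propPairs} and \ref{propGroups} carry the same numbers as their counterparts there.

\section{Consistency under a misspecified nuisance component}\label{secGeneral}

\subsection{Two general criteria}

Let the data $Y$ on one unit have true distribution $m$, under which the interest parameter has the value $\psi^*$. The fitted model has log-likelihood $\ell(\psi,\lambda;y)$, where $\psi\in\Psi\subset\RR^p$, $\lambda\in\Lambda\subset\RR^q$, and both sets are open and convex. Put
\[
M(\psi,\lambda)=\EE_m[\ell(\psi,\lambda;Y)].
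\]
Write $M_\psi$ and $M_\lambda$ for the gradients of $M$, and $i=-\nabla^2M$. Subscripts denote the blocks of $i$ and superscripts those of $i^{-1}$.

We keep the regularity conditions implicit in \cite{BR2024}. Likelihoods are positive and twice continuously differentiable in the parameters, the expectations that appear are finite, and derivatives may be passed through integrals. Conditions on $\ell$ need hold only for $m$-almost every $y$. Also as in \cite{BR2024}, the maximum likelihood estimator is taken to converge to the maximizer $(\psi_m^0,\lambda_m^0)$ of $M$, which is the only solution of
\begin{equation}\label{eqLimit}
M_\psi=0,\qquad M_\lambda=0.
\end{equation}
Consistency therefore means that $\psi_m^0=\psi^*$.

The example of \cite{BC2020} will illustrate the argument.

\begin{example}\label{exRunning}
Given a pair effect $\gamma$, the treated and control responses $Y_1$ and $Y_0$ are independent and exponential, with rates $\gamma e^{\psi}$ and $\gamma e^{-\psi}$. If $\gamma$ is assumed, perhaps wrongly, to be gamma distributed with shape $\kappa$ and rate $\rho$, then $\lambda=(\kappa,\rho)$ and
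\begin{equation}\label{eqGamma}
\ell(\psi,\lambda;y)=\log\{\kappa(\kappa+1)\rho^\kappa\}-(\kappa+2)\log(y_1e^{\psi}+y_0e^{-\psi}+\rho).
\end{equation}
\end{example}

\begin{definition}[$m$-orthogonality]
We write $\psi^*\perp_m\Lambda$ if $i_{\psi\lambda}(\psi^*,\lambda)=0$ for every $\lambda\in\Lambda$.
\end{definition}

All propositions are proved in Appendix \ref{secProofs}.

\begin{proposition}\label{propFirst}
Let $\ell$ be strictly concave in $\psi$. Then $\psi_m^0=\psi^*$ if and only if $M_\psi(\psi^*,\lambda_m^0)=0$. When this equation holds, it extends to $M_\psi(\psi^*,\lambda)=0$ for all $\lambda$ if and only if $\psi^*\perp_m\Lambda$.
\end{proposition}

The second criterion is obtained in \cite{BR2024} by inverting a stochastic expansion of the score equations. It is enough to evaluate the hypothesis at one point, the best-fitting nuisance value when $\psi$ is held at $\psi^*$.

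\begin{proposition}\label{propSecond}
Suppose that, at $(\psi^*,\lambda)$ for every $\lambda\in\Lambda$, the matrix $i$ is invertible and
\begin{equation}\label{eqNeyman}
i^{\psi\psi}M_\psi+i^{\psi\lambda}M_\lambda=0.
\end{equation}
Then $\psi_m^0=\psi^*$, provided that $M(\psi^*,\cdot)$ attains its maximum at some $\lambda^\dagger\in\Lambda$ where $i^{\psi\psi}$ is nonsingular. The proviso is necessary for the conclusion, and it holds automatically if $M$ is concave and $\Lambda=\RR^q$. For scalar $\psi$ and $\lambda$, \eqref{eqNeyman} reads $i_{\lambda\lambda}M_\psi=i_{\psi\lambda}M_\lambda$.
\end{proposition}

\begin{remark}
The proviso is not stated in \cite{BR2024}. Being necessary, it excludes only cases in which the conclusion is false. Such a case is given in \S\ref{secProviso}.
\end{remark}

\subsection{Symmetric parametrizations and mirror images}

Let $Y=(Y_1,Y_0)$ be a pair of responses. A group $G$ acts smoothly on the space of a single response, and $g_\psi\in G$ depends on $\psi$ alone. The next two definitions restate those of \cite{BR2024}.

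\begin{definition}[symmetric parametrization]\label{defSym}
The parametrization is symmetric if, given the pair effect $\gamma$, the variables $g_\psi^{-1}Y_1$ and $g_\psi Y_0$ are independent with a common density $f_U(\cdot\,;\gamma)$ that is free of $\psi$. The likelihood given $\gamma$ is then
\begin{equation}\label{eqCond}
L(\psi;\gamma,y)=f_U(g_\psi^{-1}y_1;\gamma)\,f_U(g_\psi y_0;\gamma)\,J_\psi(y),
\end{equation}
where the Jacobian $J_\psi(y)$ does not involve $\gamma$.
\end{definition}

\begin{definition}[antisymmetry]\label{defAnti}
The score is antisymmetric if $\nabla_\psi\log L(\psi;\gamma,y)$, written as a function of $g_\psi^{-1}y_1$ and $g_\psi y_0$, changes sign when these two arguments are interchanged.
\end{definition}

From now on $g=g_{\psi^*}$, and $u_1=g^{-1}y_1$ and $u_0=gy_0$ are the baseline responses.

\begin{definition}[mirror image]
The mirror image of $y=(y_1,y_0)$ is $y'=(g^2y_0,\,g^{-2}y_1)$.
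\end{definition}

Thus $y=(gu_1,g^{-1}u_0)$ and $y'=(gu_0,g^{-1}u_1)$: passing to the mirror image interchanges $u_1$ and $u_0$. Whatever the true distribution of $\gamma$, the variables $U_1$ and $U_0$ are independent and identically distributed given $\gamma$, and hence exchangeable. Consequently
\begin{equation}\label{eqMirror}
Y'\ \text{has the same distribution as}\ Y.
\end{equation}
This is the only structural property of $m$ used in \S\ref{secExamples}.

\section{Examples}\label{secExamples}

\subsection{Matched pairs}

Suppose that the fitted model gives $\gamma$ a distribution $H_\lambda$, so that
\begin{equation}\label{eqMix}
\ell(\psi,\lambda;y)=\log\int L(\psi;\gamma,y)\,H_\lambda(d\gamma).
\end{equation}
The true distribution of $\gamma$ is arbitrary and need bear no relation to the family $(H_\lambda)$.

\begin{proposition}\label{propPairs}
Suppose that the parametrization is symmetric, that the score is antisymmetric, and that \eqref{eqMix} is strictly concave in $\psi$. Then, for every $\lambda\in\Lambda$, the unique maximizer of $M(\cdot\,,\lambda)$ is $\psi^*$. Consequently
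\[
\psi_m^0=\psi^*,\qquad \EE_m[\nabla_\psi\ell(\psi^*,\lambda;Y)]=0\ \text{ for all }\lambda,\qquad \psi^*\perp_m\Lambda.
\]
\end{proposition}

The last display is the full conclusion of \cite[Proposition 2.1]{BR2024}, where strict concavity in $(\psi,\lambda)$ jointly is assumed. The reason it holds is that the mirrored log-likelihood
\begin{equation}\label{eqTwo}
\psi\longmapsto \ell(\psi,\lambda;y)+\ell(\psi,\lambda;y')
\end{equation}
is maximized at $\psi^*$ for every $y$ and $\lambda$.

\begin{example}[Continuation of Example \ref{exRunning}]
Here $u_1=e^{\psi^*}y_1$ and $u_0=e^{-\psi^*}y_0$. With $\delta=\psi-\psi^*$, the function \eqref{eqTwo} is, up to terms free of $\psi$,
\[
-(\kappa+2)\log\bigl\{u_1^2+u_0^2+\rho^2+2u_1u_0\cosh 2\delta+2\rho(u_1+u_0)\cosh\delta\bigr\}.
\]
This is largest at $\delta=0$, which gives the consistency result of \cite{BC2020}. The weaker concavity condition is useful here: \eqref{eqGamma} is strictly concave in $\psi$, but $\partial^2\ell/\partial\rho^2>0$ for large $\rho$.
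\end{example}

\begin{remark}
Since only \eqref{eqMirror} is used, $f_U$ may be misspecified as well. For instance, \eqref{eqMirror} holds whenever two individuals with arbitrary baseline responses are allocated to $g$ and $g^{-1}$ by a fair coin.
\end{remark}

\subsection{Two-group problems}

In a stratum with unequal numbers of treated and control individuals, the two group summaries $S_1$ and $S_0$ can sometimes be put in symmetric form by known transformations. For example, the minimum of $r$ independent exponential responses of equal rate, multiplied by $r$, is distributed as a single response.

\begin{proposition}\label{propGroups}
Let $h_1,h_0\in G$ be free of $\psi$ and $\gamma$, and suppose that the model for $(h_1S_1,h_0S_0)$ satisfies Definitions \ref{defSym} and \ref{defAnti}. If the fitted log-likelihood based on $(S_1,S_0)$ is strictly concave in $\psi$, then all the conclusions of Proposition \ref{propPairs} hold for it. The transformations may differ between strata.
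\end{proposition}

\subsection{Location, scale and rotation models}

In the models for which \cite{BR2024} verify antisymmetry, the mirror image acts on the whole likelihood function as a reflection about $\psi^*$. Neither antisymmetry nor concavity then has to be checked.

\begin{proposition}\label{propReflect}
Suppose that the parametrization is symmetric, with $\Psi=\RR^p$, $g_{\psi+\delta}=g_\psi g_\delta$ and $J_\psi=1$. Then, without any smoothness or concavity conditions,
\begin{equation}\label{eqReflect}
L(\psi^*+\delta;\gamma,y')=L(\psi^*-\delta;\gamma,y),\qquad M(\psi^*+\delta,\lambda)=M(\psi^*-\delta,\lambda)
\end{equation}
for all $\delta$ and $\lambda$. If $M$ has a unique maximizer, then $\psi_m^0=\psi^*$.
\end{proposition}

The structural conditions hold for location models, for scale models with $\psi$ the logarithm of the scale factor, and for rotations of the circle. In the last case $M$ is periodic, so uniqueness is to be understood modulo $2\pi$. The conclusion is then $2\psi_m^0=2\psi^*$ modulo $2\pi$, meaning that the angle between the two treatments is recovered.

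When $L$ is differentiable, differentiating the first identity in \eqref{eqReflect} at $\delta=0$ gives antisymmetry. Proposition \ref{propPairs} therefore applies to all these models without the calculations of \cite[Proposition 1.4]{BR2024}.

\section{Discussion}\label{secDiscussion}

\subsection{The need for antisymmetry}

It is conjectured in \cite[\S 1.3]{BR2024} that every symmetric parametrization has an antisymmetric score. Proposition \ref{propReflect} confirms this under its conditions, but the conjecture fails for the location-scale group.

Let $f_U$ be normal with mean and standard deviation $\gamma=(\mu,\sigma)$, and take $g_\psi u=\psi u+1$ for $\psi>0$. Then $J_\psi=1$. At $\gamma=(0,1)$, up to a constant,
\[
\log L=-\tfrac12(y_1-1)^2/\psi^2-\tfrac12(\psi y_0+1)^2 .
\]
The derivative at $\psi^*$ is $(u_1^2-u_0^2+u_0)/\psi^*$, which is not antisymmetric. If the fitted distribution of $\gamma$ is concentrated at $(0,1)$, then $\ell=\log L$ is strictly concave in $\psi$ for almost every $y$. Yet the expected score at $\psi^*$ is $\EE_m(U_0)/\psi^*$, so consistency fails whenever the true mean of $\mu$ is nonzero. Antisymmetry therefore cannot be omitted from Proposition \ref{propPairs}.

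\subsection{The need for the proviso in Proposition \ref{propSecond}}\label{secProviso}

Let $Y$ be trivariate normal with identity covariance matrix and fitted mean $(\lambda-4\psi+4,\,\psi^2,\,2\psi)$, where $\Psi=\RR$ and $\Lambda=(0,\infty)$. Let the true mean be $(0,9,-6)$, so that $\psi^*=-3$ and only the first coordinate is misspecified. Dropping a constant,
\[
-M=\tfrac12(\lambda-4\psi+4)^2+b(\psi),\qquad b(\psi)=\tfrac12(\psi^2-9)^2+2(\psi+3)^2,
\]
and $b'(\psi)=2(\psi+3)(\psi-1)(\psi-2)$. At $\psi^*$ we have $M_\psi=-4M_\lambda$, $i_{\lambda\lambda}=1$, $i_{\psi\lambda}=-4$ and $\det i=40$. Hence \eqref{eqNeyman} holds for every $\lambda$.

A solution of \eqref{eqLimit} must have $b'(\psi)=0$ and $\lambda=4(\psi-1)>0$, so $(2,4)$ is the only one. It is also the global maximizer. Indeed, for $\psi\geq1$ we have $-M\geq b(\psi)\geq b(2)$. For $\psi<1$ we have $-M\geq 8(\psi-1)^2+b(\psi)\geq b(1)>b(2)$, because the middle function is convex and stationary at $1$. Thus $\psi_m^0=2\neq\psi^*$.

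Concavity of $M$ is not enough either when $\Lambda$ is restricted. On the same parameter space, the function $-\tfrac12(\lambda+\psi^2-\psi)^2-\psi^3/3+\psi/4$ has $i_{\lambda\lambda}=1$ and $\det i=2(\lambda+\psi^2)>0$, so it is strictly concave. It satisfies \eqref{eqNeyman} at $\psi=-1/2$ for every $\lambda$, while its maximizer is $(1/2,1/4)$.

\appendix

\section{Proofs}\label{secProofs}

\subsection{Proof of Proposition \ref{propFirst}}

\begin{proof}
The function $M(\cdot\,,\lambda_m^0)$ is strictly concave, so $\psi_m^0$ is its only stationary point. This is the first assertion. For the second, $M_\psi(\psi^*,\cdot)$ is constant on the connected set $\Lambda$ if and only if its derivative $-i_{\psi\lambda}(\psi^*,\cdot)$ vanishes there.
\end{proof}

\subsection{Proof of Proposition \ref{propSecond}}

\begin{proof}
At $(\psi^*,\lambda^\dagger)$ we have $M_\lambda=0$, so \eqref{eqNeyman} gives $M_\psi=0$. This point is therefore the solution of \eqref{eqLimit}, and $\psi_m^0=\psi^*$.

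It remains to justify the supplementary statements. Wherever $i$ is invertible and positive semidefinite, $i^{\psi\psi}$ is positive definite. If $\psi_m^0=\psi^*$, the proviso thus holds with $\lambda^\dagger=\lambda_m^0$. If $M$ is concave, $i$ is positive semidefinite everywhere. Moreover $M$ is uniformly below its maximum on a small sphere about its unique maximizer, and so by concavity decreases at least linearly outside that sphere. When $\Lambda=\RR^q$ it follows that $M(\psi^*,\cdot)$ attains its maximum. In the scalar case, $(i^{\psi\psi},i^{\psi\lambda})=(i_{\lambda\lambda},-i_{\psi\lambda})/\det i$.
\end{proof}

\subsection{Proof of Proposition \ref{propPairs}}

\begin{proof}
Fix $\lambda$ and $y$. By \eqref{eqMix} and \eqref{eqCond},
\[
\nabla_\psi\ell(\psi^*,\lambda;y)=\int\nabla_\psi\log L(\psi^*;\gamma,y)\,\pi(d\gamma),
\]
where $\pi$ is the probability distribution proportional to $f_U(u_1;\gamma)f_U(u_0;\gamma)H_\lambda(d\gamma)$. Replacing $y$ by $y'$ leaves $\pi$ unchanged and reverses the sign of the integrand. Hence the strictly concave function \eqref{eqTwo} is stationary at $\psi^*$, and so has its unique maximum there. The same is then true of its expectation, which is $2M(\cdot\,,\lambda)$ by \eqref{eqMirror}.

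Taking $\lambda=\lambda_m^0$ gives $\psi_m^0=\psi^*$. Also $M_\psi(\psi^*,\lambda)=0$ for all $\lambda$, and differentiating this in $\lambda$ gives $\psi^*\perp_m\Lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{propGroups}}

\begin{proof}
The log-likelihoods based on $(S_1,S_0)$ and on $(h_1S_1,h_0S_0)$ differ by a term free of the parameters, so Proposition \ref{propPairs} applies to each stratum. Since $\psi^*$ uniquely maximizes the expected contribution of every stratum, for every $\lambda$, it does the same for their sum.
\end{proof}

\subsection{Proof of Proposition \ref{propReflect}}

\begin{proof}
The group law gives $g_{\psi^*+\delta}^{-1}\,y_1'=g_{\psi^*-\delta}\,y_0$ and $g_{\psi^*+\delta}\,y_0'=g_{\psi^*-\delta}^{-1}\,y_1$. Substitution in \eqref{eqCond} yields the first identity in \eqref{eqReflect}. Integrating against $H_\lambda$, taking logarithms and using \eqref{eqMirror} yields the second. Thus $(2\psi^*-\psi_m^0,\lambda_m^0)$ also maximizes $M$, and uniqueness forces $\psi_m^0=\psi^*$.
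\end{proof}

\end{document}
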